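\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{{\mathbb C}}\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\cO}{{\mathcal O}}\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\SL}{{\mathfrak{sl}}}\newcommand{\N}{{\mathfrak n}}
\newcommand{\ii}{{\mathbf i}}\newcommand{\jj}{{\mathbf j}}
\newcommand{\res}{\operatorname{res}}\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Rep}{\operatorname{Rep}}\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}

\begin{document}

\title[Quantum groups in higher genus for a numerical parameter]
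{Quantum groups in higher genus at numerical values of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the theta-function current algebra attached by Enriquez and Rubtsov to a curve of genus $g>1$, and an $\SL_N$ version of it, when the deformation parameter is a point of $\CC^g$ instead of a formal variable. We construct a flat holomorphic family of Schur algebras over all values of the parameter. For a very general value, we compute the character of every irreducible highest weight module whose highest weight has no pole in a certain countable subset of the curve. The answer is given by the canonical basis of an indefinite Kac-Moody algebra, whose Dynkin diagram comes from an orbit of a theta correspondence. For $\SL_2$, we determine which of these modules are finite-dimensional and express their characters through quiver Grassmannians.
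\end{abstract}

\maketitle

In \cite{Dr}, Drinfeld attached a Manin pair to a simple Lie algebra, a complex curve and a rational differential $\omega$. Enriquez and Rubtsov quantized it for $\SL_2$ (\cite{ER1,ER2}), Enriquez treated higher rank (\cite{E}), and basic representations were constructed in \cite{EPR}. These algebras live over $\CC[[\hbar]]$, and for a good reason: their relations involve the flow at time $\hbar$ of the vector field $1/\omega$, and a curve of genus $g>1$ carries no flow. In \cite{ER3}, Enriquez and Rubtsov found level zero relations in which the flow is replaced by a translation $\eta$ in the argument of a theta-function. They suggested studying these relations for non-formal $\eta$. To our knowledge, this has not been done.

In genus $0$ and $1$, the representation theory at a numerical parameter is well understood. Finite-dimensional irreducible modules are classified by Drinfeld polynomials or their elliptic analogues (\cite{Dr2,GTL}), and their characters are given by formulas of Kazhdan-Lusztig type (\cite{GV,Na1}). The aim of this paper is to prove the higher genus counterparts of these results.

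The new feature is the following. For numerical $\eta$, the zero set of the structure function is not the graph of a shift, but a correspondence of degree $g$ on the curve. Its orbits are quivers, with $g$ arrows entering and $g$ arrows leaving each vertex. For Yangians, the orbits are the familiar strings $x+\hbar\ZZ$, of type $A_\infty$. For $g>1$ they are of indefinite type, and we show that their Kac-Moody algebras govern the representations, already for $\SL_2$.

In sect.~\ref{currents}, we extend the relations of \cite{ER3} to $\SL_N$ and construct the irreducible module $L(\Psi)$ for each meromorphic highest weight $\Psi$. We also show that for very general $\eta$, all but countably many orbits are {\em regular}, which means unramified, without holonomy and without oriented cycles.

In sect.~\ref{schur}, we realize the currents in Schur algebras. These form a flat holomorphic family over all $\eta\in\CC^g$, including the torsion points, whose fibre at $\eta=0$ is the Schur algebra of the classical current algebra (Thm.~\ref{flat}).

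Sect.~\ref{characters} contains the main result, Thm.~\ref{main}. If the poles of $\Psi$ lie on regular orbits, then each weight multiplicity of $L(\Psi)$ is a coefficient in the expansion of an explicit monomial in Lusztig's canonical basis. This covers finite- and infinite-dimensional modules alike. For $\SL_2$, the case of \cite{ER3}, we find that the finite-dimensional modules are classified by an effective divisor $p$, which replaces the Drinfeld polynomial, and a holomorphic function. Their weight multiplicities are the dimensions of the monodromy invariants in the cohomology of the Grassmannians of a general quiver representation of dimension vector $p$ (Thm.~\ref{sl2}). Finally, we construct an exact tensor product for modules over the Schur algebras (Cor.~\ref{tensor}).

Several of our tools are adapted from genus $\le1$. Defining a quantum group through its modules follows \cite{GTL}, and a residue construction of simple modules is used in \cite{Ne}. The matrices of sect.~\ref{schur} are those of \cite{GV,V} with a general kernel, and Lemma~\ref{blm} is a form of the monomial argument of \cite{BLM,V}. For convolution algebras of quiver flag varieties, see \cite{VV,SW}. The passage from a quiver of spectral parameters to a tensor category is modelled on \cite{KKK}. Quiver Grassmannians of general representations appear in \cite{Na2}, where the quiver is the Dynkin diagram of a quantum loop algebra; here it is the set of spectral parameters.

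Some questions remain open. We only treat type $A$, and we do not compute characters on nonregular orbits. For $N>2$, we do not give a closed criterion for $L(\Psi)$ to be finite-dimensional beyond the polynomial modules of Thm.~\ref{main}. Nor do we compare our tensor product with the formal quasi-Hopf coproduct.

\section{Quantum currents for a numerical parameter}\label{currents}

\subsection{Kernels and quivers}

Let $Y$ be a connected noncompact Riemann surface. A {\em kernel} is a meromorphic function $\zeta(z,w)$ on $Y^2$ whose only pole is a simple pole along the diagonal, with nowhere vanishing residue, and such that each $\zeta(\cdot,x)$ and $\zeta(x,\cdot)$ has finitely many zeroes. Let $\varpi$ be the holomorphic form such that $\res_{z=w}\zeta(z,w)\varpi(z)=1$; then $\res_{z=w}\zeta(w,z)\varpi(z)=-1$. Yangians correspond to $Y=\CC$ and $\zeta=1+\hbar/(z-w)$.

We make $Y$ into a quiver without loops by drawing an arrow $x\to y$ when $\zeta(y,x)=0$. Its connected components are countable, and we call them {\em orbits}. Subsets of $Y$ are viewed as full subquivers. Set $a(x,y)=1$ if $x\to y$, $a(x,x)=-1$, and $a(x,y)=0$ otherwise. A subset $T$ is {\em \'etale} if one can choose a local coordinate $u$ at each of its points in such a way that, for all $x,y\in T$,
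\begin{equation}\label{etale}
\zeta(z,w)=(u(z)-u(w))^{a(x,y)}\cdot(\text{a unit})
\quad\text{for $(z,w)$ near $(y,x)$}.
\end{equation}
It is {\em regular} if moreover it has no oriented cycle.

\subsection{The theta kernel}

Let $X$ be a compact curve of genus $g>1$ and $\delta$ the effective divisor of a nonsingular odd theta-characteristic. Let $\omega$ be a differential with divisor $2\delta$, and set $Y=X-\delta$. Let $\vartheta(e)$ be the odd theta-function denoted $\theta(e+\delta-\Delta)$ in \cite{ER3}. It vanishes iff the class $\delta+e$ is effective. On $Y^2$, $\vartheta(z-w)$ vanishes only on the diagonal, where its differential in $z$ is a nonzero constant multiple of $\omega$ (\cite{ER3}, Lemma 4.2).

Choose differentials of the second kind $\beta_1,\dots,\beta_g$, regular on $Y$, with zero $a$-periods and with $\int_{b_k}\beta_j=\delta_{jk}$. For $\eta\in\CC^g$, set
$$
\zeta_\eta(z,w)=\frac{\vartheta(z-w-\eta)}{\vartheta(z-w)}
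\exp\Big(-2\pi i\sum_j\eta_j\int_w^z\beta_j\Big).
$$
The exponential makes this function single-valued on $Y^2$. It is entire in $\eta$, and $\zeta_0=1$. If $\vartheta(\eta)\ne0$, it is a kernel and $\varpi$ is a constant multiple of $\omega$. In that case the divisor $\Gamma_\eta\subset X^2$ of $\vartheta(z-w-\eta)$ misses the diagonal, so it contains no fibre, and it has degree $g$ over each factor.

\begin{prop}\label{generic}
1) If $\vartheta(\eta)\neq0$ and $\Gamma_\eta$ is reduced, then all but countably many orbits are \'etale, with $g$ arrows entering and $g$ arrows leaving each vertex.

2) For $\eta$ outside a countable union of proper analytic subsets of $\CC^g$, these hypotheses hold, and all but countably many orbits are regular.
\end{prop}

{\em Proof.} We use $\Gamma_\eta$ to extend the quiver to $X$.

1) Discard the finitely many orbits that meet $\delta$ or the projections of the singular and ramification points of $\Gamma_\eta$. On the other orbits, each arrow defines a germ of biholomorphism. A closed walk, in which arrows may be followed in either direction, then defines a germ fixing its base point. The closed walks with a given sequence of $n$ directions form an algebraic subset of $X^n$, and a walk whose germ is not the identity is an isolated point of it. So there are countably many such walks. On an orbit containing none, we obtain (\ref{etale}) by transporting one coordinate along the arrows.

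2) Let $C$ be a general effective divisor of degree $g-1$. Then $h^0(C)=1$, and the effective divisor $C'\sim K_X-C$ is also general, hence reduced. It is disjoint from $C$: indeed $h^0(K_X-2x)=g-2$ for general $x$, and $g-2$ further general points bring this down to $0$. Choose $\eta_0$ with $\delta-\eta_0\sim C$. By Riemann-Roch, for $\eta=\eta_0$ we have
$$
x\to y\iff y=x,\ \text{or } x\in C,\ \text{or } y\in C'.
$$
Counting degrees, we see that $\Gamma_{\eta_0}$ is reduced. Hence $\Gamma_\eta$ is reduced for general $\eta$.

Fix $x_0\notin C\cup C'$ and $n\ge1$. For $\eta=\eta_0$, a closed oriented walk through $x_0$ is constant, because a walk that leaves $x_0$ enters $C'$ and stays there. Since $h^0(C)=1$, there is a vector $h$ with $\partial_h\vartheta(-\eta_0)\neq0$. Take $\eta=\eta_0+th$ with $t$ small. By compactness, a closed oriented walk of length $n$ through $x_0$ stays near $x_0$. There, $\Gamma_\eta$ is the graph of a map $x\mapsto x+tc(x,t)$ with $c(x_0,0)\neq0$. The $n$th iterate of this map does not fix $x_0$ for small $t\ne0$.

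So the analytic set of those $\eta$ for which $x_0$ lies on a closed oriented walk of length $n$ is proper. If $\eta$ avoids all these sets, then for each $n$ the points lying on such a walk form a proper algebraic subset of $X$. Thus only countably many orbits contain an oriented cycle.
\hfill\qed\medskip

\subsection{Relations}

Let $\zeta$ be any kernel, and fix $N\ge2$. For $1\le k,l\le N-1$, set
$$
q_{kk}(z,w)=\frac{\zeta(z,w)}{\zeta(w,z)},\quad
q_{k,k+1}(z,w)=\zeta(w,z),\quad
q_{k+1,k}(z,w)=\zeta(z,w)^{-1},
$$
and $q_{kl}=1$ otherwise. Then $q_{kl}(z,w)q_{lk}(w,z)=1$.

A {\em representation} is a vector space graded by the root lattice of $\SL_N$, with finite-dimensional components, and equipped with the following operators.

First, there are commuting operators $K_k(z)$ of degree $0$. On each component they are meromorphic in $z\in Y$ and generically invertible.

Second, there are operators $e_{k,x}[r]$ and $f_{k,x}[r]$ of degrees $\alpha_k$ and $-\alpha_k$, linear in a formal germ of function $r$ at $x\in Y$. On each component they depend on a finite jet of $r$, and they vanish for all but finitely many $x$. We view them as the components of distributions $e_k(z)$ and $f_k(z)$.

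The relations are
\begin{equation}\label{Ke}
\begin{aligned}
K_k(z)e_{l,x}[r]&=e_{l,x}[q_{kl}(z,\cdot)r]K_k(z),\\
K_k(z)f_{l,x}[r]&=f_{l,x}[q_{kl}(z,\cdot)^{-1}r]K_k(z),
\end{aligned}
\end{equation}
\begin{equation}\label{ef}
[e_{k,x}[r],f_{l,y}[s]]=\delta_{kl}\delta_{xy}\res_x(rsK_k\varpi),
\end{equation}
and, for all regular germs $\alpha(z,w),\beta(z,w)$ such that $\beta=q_{kl}\alpha$,
\begin{equation}\label{vertex}
\alpha\, e_k(z)e_l(w)=\beta\, e_l(w)e_k(z),\qquad
\beta\, f_k(z)f_l(w)=\alpha\, f_l(w)f_k(z).
\end{equation}
We impose no Serre relations.

For $N=2$ and $\zeta=\zeta_{\hbar h}$, these are the relations of \cite{ER3}, Prop.~4.2, read in a module where $K^+$ and $(K^-)^{-1}$ are expansions of one meromorphic function. The only differences are the scale of $e$ and the exponential factor in $\zeta_\eta$. A factor of this shape is introduced in \cite{ER3}, sect.~4.2.3, by multiplying the currents by Cartan fields.

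\subsection{Highest weight modules}

A {\em highest weight} is a family $\Psi=(\Psi_k)_{1\le k<N}$ of nonzero meromorphic functions on $Y$ with finitely many poles. Let $v=(v_k)$ be a family of finite effective divisors. A monomial in the $f_{k,x}[r]$, or in the $e_{k,x}[r]$, has {\em multidegree} $v$ if each pair $(k,x)$ occurs in it $v_k(x)$ times.

\begin{prop}\label{hw}
1) For each $\Psi$, there is a unique irreducible representation $L(\Psi)$ with a vector $\xi\ne0$ of degree $0$, killed by the $e_{k,x}[r]$ and such that $K_k(z)\xi=\Psi_k(z)\xi$. Up to a shift of the grading, every finite-dimensional irreducible representation is of this form.

2) $L(\Psi)$ is the direct sum of the spaces $L(\Psi)_v$ spanned by the ${\mathbf f}\xi$, where ${\mathbf f}$ is an $f$-monomial of multidegree $v$. These spaces vanish unless $v$ is supported on the orbits of the poles of $\Psi$.

3) The dimension of $L(\Psi)_v$ is the rank of the matrix of scalars $\langle{\mathbf e},{\mathbf f}\rangle$ defined by ${\mathbf e}{\mathbf f}\xi=\langle{\mathbf e},{\mathbf f}\rangle\xi$, where ${\mathbf e},{\mathbf f}$ are monomials of multidegree $v$. This rank depends only on the germs of $\zeta$ and the orders of the $\Psi_k$ at the points of the support of $v$.
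\end{prop}

{\em Proof.} For each word $((k_1,x_1),\dots,(k_n,x_n))$, take the space of formal series $\phi(w_1,\dots,w_n)$ at $(x_1,\dots,x_n)$. Let $M$ be the direct sum of these spaces, and let $\xi=1$ belong to the empty word. Let $f_{k,x}[r]$ act by tensoring with $r$ on the left. Let $K_k(z)$ act by multiplication by $\Psi_k(z)\prod_aq_{kk_a}(z,w_a)^{-1}$. Set
$$
e_{k,x}[r]\phi=\sum_{a:\,(k_a,x_a)=(k,x)}\res_{w_a=x}\Big(r(w_a)\,\phi\,\Psi_k(w_a)
\prod_{b>a}q_{kk_b}(w_a,w_b)^{-1}\varpi(w_a)\Big),
$$
where each $q_{kl}^{-1}$ is expanded as a power series in its second variable. Relations (\ref{Ke}) and (\ref{ef}) follow directly from these formulas.

The coefficient of $\xi$ in ${\mathbf e}\phi$ is a sum of iterated residues. Consider one of them. The variable removed last has only the poles of some $\Psi_k$, so only finitely many of its powers contribute. The variable removed before it then has poles of bounded order. They lie at poles of $\Psi$, or at points equal or adjacent to the point of the last variable. Continuing in this way, we see that for fixed $n$ only finitely many words and finite jets contribute, and that all the points involved lie on the orbits of the poles of $\Psi$.

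Let $M'$ be the set of $\phi$ such that this coefficient is zero for every ${\mathbf e}$. It is homogeneous for the multidegree, and by (\ref{Ke}) and (\ref{ef}) it is stable under all the operators. So $L(\Psi)=M/M'$ is irreducible, satisfies the required finiteness conditions, and satisfies 2).

Let $\rho$ be the difference of the two sides of the $f$-relation in (\ref{vertex}). By (\ref{ef}), its commutator with any $e_{m,x}[r]$ is a sum of residues of
$$
\beta K_k(z)f_l(w)-\alpha f_l(w)K_k(z)\quad\text{and}\quad
\beta f_k(z)K_l(w)-\alpha K_l(w)f_k(z).
$$
Both vanish by (\ref{Ke}). Hence $\rho M\subset M'$. In the same way, the $e$-relation commutes with the $f$'s, and it kills $\xi$. So (\ref{vertex}) holds in $L(\Psi)$.

Any irreducible representation with a vector $\xi$ as in 1) is a quotient of $M$, and the kernel must be $M'$. In a finite-dimensional representation, a common eigenvector of the $K_k(z)$ in a component of maximal degree is such a vector. This proves 1).

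The first statement of 3) is the definition of $M'$. The scalars $\langle{\mathbf e},{\mathbf f}\rangle$ are computed from (\ref{Ke}) and (\ref{ef}) alone, so they depend only on germs at the support of $v$. Multiplying the germ of $\Psi_k$ at $x$ by a unit $\psi$ amounts to replacing $e_{k,x}[r]$ by $e_{k,x}[\psi r]$, and this does not change the rank.
\hfill\qed\medskip

By (\ref{Ke}), the only eigenvalue of $K_k(z)$ on $L(\Psi)_v$ is $\Psi_k(z)\prod_{l,x}q_{kl}(z,x)^{-v_l(x)}$. So the numbers $\dim L(\Psi)_v$ determine the $q$-character.

\section{Schur algebras}\label{schur}

\subsection{Matrices and positions}

Fix $n$. We consider variables $z_1,\dots,z_n$, a ring of functions $\cO$ and a permutation group $W$, in two settings.

In the {\em global setting}, $z_a\in Y$, $W=S_n$, and all indices $a$ have the same colour. Here $\cO$ is the sheaf of holomorphic functions on $Y^n$, viewed as a sheaf on $Y^{(n)}=Y^n/S_n$. We allow $\zeta$ and $\cO$ to depend on $\eta$.

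In the {\em local setting}, we are given a finite quiver $T$ without loops and with at most one arrow from any $x$ to any $y$. For each pair of vertices we are given a formal germ $\zeta$ of the form (\ref{etale}). A finite \'etale subset of $Y$ is an example. We fix $\nu\in\NN^T$ of total size $n$, and colour the indices by $T$, with $\nu(x)$ of them of colour $x$. The variable $z_a$ is the coordinate at the colour of $a$, $\cO=\CC[[z_1,\dots,z_n]]$, and $W$ is the group of colour-preserving permutations.

Let $\ii,\jj$ run over the maps $\{1,\dots,n\}\to\{1,\dots,N\}$. We work in the algebra of $W$-equivariant matrices $\kappa(\ii,\jj)$ whose entries are fractions of elements of $\cO$. Subsets of $\{1,\dots,n\}$ are always counted colour by colour. The {\em type} of $\ii$ is $D=(D_1,\dots,D_N)$, where $D_k=|\ii^{-1}(k)|$.

A {\em position} $A$ is a $W$-orbit of pairs $(\ii,\jj)$. Given a representative, let $\cO_A\subset\cO$ be the invariants of its stabilizer, and set
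$$
\zeta_A=\prod_{\ii(a)\le\ii(b),\ \jj(a)>\jj(b)}\zeta(z_a,z_b),
\qquad r_{kl}(A)=|\{a:\ii(a)\le k,\ \jj(a)\le l\}|.
$$
We write $A'\le A$ if the row types agree, the column types agree, and $r_{kl}(A')\ge r_{kl}(A)$ for all $k,l$. For the diagonal position of type $D$, we write $\cO_D$ for $\cO_A$, and $1_D$ for the corresponding idempotent.

A position is {\em elementary} if, for some $k$, $\ii$ is obtained from $\jj$ by changing the value $k+1$ to $k$, or $k$ to $k+1$, on a possibly empty set of indices. Elementary positions are minimal. The {\em Schur algebra} $\cS$ is generated by the matrices supported on one elementary position $A$, with entry in $\cO_A\zeta_A$. In the local setting we denote it by $\cS_\nu$. It does not depend on the units in (\ref{etale}), since they change $\zeta_A$ by a unit of $\cO_A$.

\begin{lemma}\label{blm}
For each position $A$ and each $\phi\in\cO_A$, $\cS$ contains (locally, in the global setting) a matrix supported on the positions $\le A$, whose entry at $A$ is $\phi\zeta_A$.
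\end{lemma}

{\em Proof.} We use induction on $\sum_a|\ii(a)-\jj(a)|$, the diagonal case being clear. Reversing the order of $\{1,\dots,N\}$ and replacing $\zeta(z,w)$ by $\zeta(w,z)$ preserves all the definitions. So we may assume that $\ii(a)<\jj(a)$ for some $a$. Let $l$ be the largest value of $\jj$ on such indices, and choose $k<l$ with $M=\ii^{-1}(k)\cap\jj^{-1}(l)\neq\emptyset$. Then
\begin{equation}\label{max}
\ii(a)\le k+1\ \Longrightarrow\ \jj(a)\le l.
\end{equation}
Let $\ii'$ be equal to $k+1$ on $M$ and to $\ii$ elsewhere. The position $B$ of $(\ii,\ii')$ is elementary, and the induction hypothesis applies to the position $A'$ of $(\ii',\jj)$.

We multiply a generator supported on $B$ by a matrix supported on positions $\le A'$. Let $(\wt\ii,\wt\ii')$ be in position $B$, with the two maps differing on $\wt M$. Let $(\wt\ii',\wt\jj)$ be in a position $A''\le A'$, and let $\wt A$ be the position of $(\wt\ii,\wt\jj)$. For $k'\ne k$, we have $r_{k'l'}(\wt A)=r_{k'l'}(A'')\ge r_{k'l'}(A)$. Taking $(k',l')=(k+1,l)$, we see that $(\wt\ii,\wt\jj)$ satisfies (\ref{max}). So $r_{kl'}(\wt A)=r_{kl'}(A)$ for $l'\ge l$. For $l'<l$,
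$$
r_{kl'}(\wt A)=r_{kl'}(A'')+|\{a\in\wt M:\wt\jj(a)\le l'\}|\ge r_{kl'}(A')=r_{kl'}(A).
$$
Thus $\wt A\le A$. For $(\wt\ii,\wt\jj)=(\ii,\jj)$, equality forces $\jj=l$ on $\wt M$, so $\wt M=M$. Hence the entry of the product at $A$ is the product of the entries at $B$ and $A'$.

The conditions $\ii(a)\le\ii(b)$ and $\ii'(a)\le\ii'(b)$ differ in two cases. If $a\in M$ and $b\in\ii^{-1}(k)-M$, then $\jj(a)>\jj(b)$ by (\ref{max}), and these pairs give the factors of $\zeta_B$. If $\ii(a)=k+1$ and $b\in M$, then $\jj(a)\le\jj(b)$ by (\ref{max}). Therefore $\zeta_A=\zeta_B\zeta_{A'}$.

Finally, $\cO_A$ is generated over $\cO^W$ by the power sums, colour by colour, of the cells $\ii^{-1}(k')\cap\jj^{-1}(l')$. (In the global setting, we take power sums of a local coordinate that separates the points.) The cells of $A'$ are those of $A$, except that $M$ may be merged with another cell, and $\cO_B$ contains the power sums of $M$. So the products of elements of $\cO_B$ and $\cO_{A'}$ span $\cO_A$.
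\hfill\qed\medskip

\subsection{Currents}

Let $E_k[r]$ be the matrix supported on the pairs $(\ii,\jj)$ that differ at a single index $a$, with $\jj(a)=k+1$ and $\ii(a)=k$. Let $F_k[r]$ be supported on the transposed pairs. Their entries are respectively
$$
r(z_a)\prod_{b\ne a,\ \ii(b)=k}\zeta(z_a,z_b)
\quad\text{and}\quad
r(z_a)\prod_{b\ne a,\ \ii(b)=k+1}\zeta(z_b,z_a).
$$
Let $K_k(z)$ be the diagonal matrix with entries
$$
\prod_{\ii(a)=k}\zeta(z,z_a)\prod_{\ii(b)=k+1}\zeta(z_b,z).
$$
In the local setting, $E_{k,x}[r]$ and $F_{k,x}[r]$ are defined by requiring $a$ to have colour $x$, and $K_k(z)$ is expanded at each vertex in $\CC((z))[[z_1,\dots,z_n]]$.

\begin{lemma}\label{rels}
These matrices satisfy (\ref{Ke}), (\ref{ef}) and (\ref{vertex}). In particular, if $\nu$ is supported on an \'etale subset of $Y$, each finite-dimensional $\cS_\nu$-module is a representation.
\end{lemma}

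{\em Proof.} Changing the value at $a$ from $l+1$ to $l$ multiplies the entry of $K_k(z)$ by $q_{kl}(z,z_a)$. This gives (\ref{Ke}).

In $E_kF_l$ and $F_lE_k$, the terms that move two distinct indices agree. The other terms occur only for $k=l$, and they are diagonal. Their total contribution to $[E_k[r],F_k[s]]$ is the sum of the residues of $rsK_k\varpi$ at the points $z=z_a$, with $\ii(a)=k$ or $k+1$. This gives (\ref{ef}).

In a product of two $E$'s or of two $F$'s, the terms that move two distinct indices $a,b$ in the two possible orders differ by the factor $q_{kl}(z_a,z_b)^{\pm1}$, as (\ref{vertex}) requires. An index can be moved twice only if $|k-l|=1$, and by symmetry we may take $l=k+1$. Such terms then carry the coefficient $\alpha(z_a,z_a)$, which is zero because $q_{k,k+1}\alpha$ is regular.
\hfill\qed\medskip

\subsection{Convolution algebras}

Consider the local setting. Let $\Rep_\nu$ be the space of representations of $T$ with dimension vector $\nu$, and let $G=\prod_xGL_{\nu(x)}$. For a type $D$, let $\wt F_D$ be the smooth variety of pairs formed by a representation and a flag $F_1\subset\dots\subset F_N$ of subrepresentations, with $\dim F_k/F_{k-1}=D_k$. Let $\pi_D:\wt F_D\to\Rep_\nu$ be the projection, which is projective. Let $Z$ be the fibre square of $\bigsqcup_D\wt F_D$ over $\Rep_\nu$. Its Borel-Moore homology $H^G_*(Z)$ is an algebra under convolution.

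\begin{prop}\label{conv}
1) $\cS_\nu$ is the completion of $H_*^G(Z)$ at the augmentation ideal of $H_G^*(pt)$. If the entries of an element of $\cS_\nu$ vanish at all positions $>A$, then its entry at $A$ lies in $\cO_A\zeta_A$.

2) The simple $\cS_\nu$-modules $L_b$ are indexed by the simple perverse sheaves $b$ that occur, up to shift, in some $\pi_{D*}\CC$. The dimension of $1_DL_b$ is the total multiplicity of the shifts of $b$ in $\pi_{D*}\CC$.

3) If $T$ has no oriented cycle, then $\cS_\nu$ is generated by the $\cO_D$, the $E_{k,x}[r]$ and the $F_{k,x}[r]$.
\end{prop}

{\em Proof.} We may assume that the units in (\ref{etale}) equal $1$. Indeed, this changes neither $\cS_\nu$ nor the algebra described in 3): if $A$ moves a single index $a$, then $\cO_A$ is spanned over $\cO_D$ by the powers of $z_a$.

1) The $G$-orbits on pairs of graded flags are indexed by the positions, with $r_{kl}=\dim F_k\cap F'_l$. The preimage $Z_A\subset Z$ of an orbit is a vector bundle over it. So $H_*^G(Z_A)$ is even, and it is identified with the polynomial part of $\cO_A$. If $\Lambda$ is a lower set of positions, the union $Z_\Lambda$ of the corresponding strata is closed. For $A$ maximal in $\Lambda$, we obtain an exact sequence
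$$
0\to H^G_*(Z_{\Lambda-\{A\}})\to H_*^G(Z_\Lambda)\to H_*^G(Z_A)\to0.
$$
Thus $H_*^G(Z)$ is free over $H_G^*(pt)$, and it specializes to $H_*(Z)$.

Since $T$ has no loops, the fixed points of the diagonal torus in $Z$ are the pairs $(\ii,\jj)$ of coordinate flags in the zero representation. The localization theorem embeds $H_*^G(Z)$ into our algebra of matrices. The entry at $(\ii,\jj)$ is the coefficient of this fixed point, multiplied by the Euler class of the tangent space to $\wt F_D$ at $\ii$. Let $R_\ii\subset\Rep_\nu$ and ${\mathfrak p}_\ii\subset\operatorname{Lie}G$ be the subspaces preserving the flag $\ii$. A class on $Z_\Lambda$ that restricts to $\phi$ on $Z_A$ then has the entry
$$
\phi\cdot\frac{\operatorname{eu}\big(R_\ii/(R_\ii\cap R_\jj)\big)}
{\operatorname{eu}\big({\mathfrak p}_\ii/({\mathfrak p}_\ii\cap{\mathfrak p}_\jj)\big)}
=\phi\,\zeta_A
$$
at $A$. Indeed, a matrix coefficient from the $b$th to the $a$th basis vector has weight $z_a-z_b$, and it survives in these quotients iff $\ii(a)\le\ii(b)$ and $\jj(a)>\jj(b)$.

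Hence the completion of $H^G_*(Z)$ has the stated property of leading entries. As elementary positions are minimal, it contains $\cS_\nu$. Equality follows from Lemma \ref{blm}, by induction on $\Lambda$.

2) The algebra $\cS_\nu$ is finite over the central local ring $\cO^W$, so its simple modules are those of $H_*(Z)$. By \cite{CG}, Thms.~8.6.7 and 8.6.12, these are the nonzero multiplicity spaces in the decomposition of $\bigoplus_D\pi_{D*}\CC$ into shifted simple perverse sheaves. The idempotent $1_D$ projects onto the summand $\pi_{D*}\CC$.

3) Let $B$ be the elementary position that lowers the value $k+1$ to $k$ on a set $M$. A product $E_{k,x_1}[r_1]\cdots E_{k,x_m}[r_m]$ with the colours of $M$ has the entry
$$
\zeta_B\sum\prod_sr_s(z_{a_s})\prod_{s<t}\zeta(z_{a_s},z_{a_t})
$$
at $B$. The sum is over the orderings $(a_s)$ of $M$ with colours $(x_s)$. Group equal colours together, in an order such that no arrow goes from a later colour to an earlier one. For monomials $r_s$, the sum is then a product over the colours of an alternant divided by a Vandermonde determinant. These products span the polynomials in the $z_a$, $a\in M$, that are symmetric in each colour. Together with $\cO_D$, they generate $\cO_B$. The case of the $F$'s is symmetric.
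\hfill\qed\medskip

\subsection{Flatness}

\begin{thm}\label{flat}
For the family $\zeta_\eta$, the sheaf of algebras $\cS$ on $Y^{(n)}\times\CC^g$ is locally free of rank $N^{2n}$. Its restriction to $\eta=0$ is the sheaf of $S_n$-equivariant holomorphic maps $Y^n\to\End((\CC^N)^{\otimes n})$. There, $E_k[r]$ and $F_k[r]$ are the actions of the Chevalley generators of $\SL_N$, tensored with $r$, on the product of evaluation modules at $z_1,\dots,z_n$.
\end{thm}

{\em Proof.} Let $\kappa$ be a local section of $\cS$ whose entries vanish at all positions $>A$. We claim that its entry at $A$, divided by $\zeta_A$, is holomorphic.

The poles of this ratio lie on the hypersurfaces $z_a=z_b$ and $\zeta_\eta(z_a,z_b)=0$. If $\zeta_\eta$ vanishes identically, then $\eta$ is a singular point of the theta divisor, so this happens in codimension $\ge2$ only. Hence each component of these hypersurfaces dominates $\CC^g$. By Prop.~\ref{generic}, at a very general point of such a component, all the $z_c$ lie on regular orbits.

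Fix $\eta$ at its value at this point, and expand $\kappa$ there. We obtain an element of a local algebra $\cS_\nu$. Its entries vanish at all positions strictly above any coloured refinement of $A$. By Prop.~\ref{conv}, 1), the ratio is regular at this point. This proves the claim.

Refine $\le$ to a total order. By the claim and Lemma \ref{blm}, $\cS$ has a filtration with quotients $\cO_A$. These are locally free over $\cO^W$, of rank the cardinality of the orbit $A$. So $\cS$ is locally free of rank $N^{2n}$.

At $\eta=0$ we have $\zeta=1$, and all entries are holomorphic. A local basis adapted to the filtration therefore restricts to a basis of the sheaf of equivariant holomorphic matrices. The last statement is clear from the formulas.
\hfill\qed\medskip

\begin{remark}
Thm.~\ref{flat} includes the torsion values of $\eta$, and Prop.~\ref{conv}, 2) describes the simple modules on every \'etale orbit. When there are oriented cycles, $\cS_\nu$ plays the role of a form with divided powers at a root of unity. This occurs, for instance, if $\vartheta(\eta)\ne0$ and $\eta$ has order $2$ in the Jacobian, since $\Gamma_\eta$ is then symmetric.
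\end{remark}

\section{Characters of irreducible modules}\label{characters}

\subsection{Canonical bases}

Let $T$ be a finite quiver as in the local setting, without oriented cycles. Let $\N$ be the positive part of the Kac-Moody algebra with Dynkin diagram $T$, and let $\theta_x$ be its generators. Order the vertices so that $y$ precedes $x$ when $x\to y$. For $D\in(\NN^T)^N$, set
$$
\theta_D=\prod_{k=1}^N\prod_{x\in T}\frac{\theta_x^{D_k(x)}}{D_k(x)!}
=\sum_bm_b(D)\,b\ \in U\N,
$$
where $b$ runs over the canonical basis, specialized at $q=1$. We set $m_b(D)=0$ if $D$ has a negative entry. Let $B_N(T)$ be the set of $b$ such that $m_b(D)\ne0$ for some $D$.

Each quotient $F_k/F_{k-1}$ has a unique filtration by subrepresentations whose successive quotients are its components at the vertices, in our order. So $\wt F_D$ is Lusztig's flag variety for the monomial $\theta_D$. By \cite{L}, Chs.~9, 13, 14 and 33, the simple perverse sheaves of Prop.~\ref{conv} are the elements of $B_N(T)$ of weight $\nu$, and their multiplicities are the $m_b(D)$. Therefore
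\begin{equation}\label{mult}
\dim1_DL_b=m_b(D).
\end{equation}

For $v\in(\NN^T)^{N-1}$, define $D^v$ by $D^v_k=D_k-v_k+v_{k-1}$, where $v_0=v_N=0$. Set
$$
\Psi_{D,k}(z)=\prod_x\zeta(z,x)^{D_k(x)}\zeta(x,z)^{D_{k+1}(x)}.
$$
The order of $\Psi_{D,k}$ at $x$ is
\begin{equation}\label{order}
\sum_{y\to x}D_k(y)+\sum_{x\to y}D_{k+1}(y)-D_k(x)-D_{k+1}(x).
\end{equation}

\begin{lemma}\label{top}
For each $b\in B_N(T)$, there is a unique type $D=D(b)$ such that $m_b(D)=1$ and every type at which $m_b$ is nonzero has the form $D^v$. The map $b\mapsto D(b)$ is injective. Moreover, $m_b(D^v)$ is the rank described in Prop.~\ref{hw}, 3), for the germs of $\zeta$ and $\Psi_D$.
\end{lemma}

{\em Proof.} Choose $D$ with $1_DL_b\ne0$, such that no other type with this property has $D$ among its $v$-shifts. Then the $E$'s kill $1_DL_b$. Choose $\xi\ne0$ in this space, killed by the maximal ideal of $\cO_D$. Then $K_k(z)\xi=\Psi_{D,k}(z)\xi$.

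For a diagonal matrix $\phi\in\cS_\nu$, the product $\phi F_{k,x}[r]$ is a sum of products $F_{k,x}[r']\phi'$ with $\phi'$ diagonal. Likewise $E_{k,x}[r]\phi$ is a sum of products $\phi'E_{k,x}[r']$. With (\ref{ef}) and Prop.~\ref{conv}, 3), this shows that the span of the $F$-monomials applied to $\xi$ is a submodule. So it is all of $L_b$, and $1_DL_b=\CC\xi$.

In the same way, the vectors $\xi'$ such that $1_D{\mathbf e}\xi'=0$ for every $E$-monomial ${\mathbf e}$ form a proper submodule, which must be zero. So $\dim1_{D^v}L_b$ is the rank of the matrix $\langle{\mathbf e},{\mathbf f}\rangle$, and by Lemma \ref{rels} this matrix is the one of Prop.~\ref{hw}. Now apply (\ref{mult}).

If $D(b)=D(b')$, the submodule of $L_b\oplus L_{b'}$ generated by the sum of the two highest vectors has a one-dimensional component of type $D$. It is therefore the graph of an isomorphism, and $b=b'$.
\hfill\qed\medskip

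\begin{lemma}\label{semigroup}
The set $\Sigma=\{D(b):b\in B_N(T)\}$ is stable under addition. If $y_1\to\dots\to y_k$ is a path in $T$ with $k\le N$, then $(y_1,\dots,y_k,0,\dots,0)\in\Sigma$.
\end{lemma}

{\em Proof.} Evaluation at the group-like element $\prod_k\prod_x\exp(t_{k,x}\theta_x)$ is an algebra morphism from the graded dual of $U\N$ to the ring of polynomials in the $t_{k,x}$. It sends the dual basis element $b^*$ to $\sum_Dm_b(D)t^D$.

Order the monomials lexicographically, taking the variables $t_{1,x}$ first, then the $t_{2,x}$, and so on. By Lemma \ref{top}, the nonzero images of the $b^*$ have the pairwise distinct leading monomials $t^{D(b)}$. So $\Sigma$ is the set of leading exponents of a subalgebra, and it is stable under addition.

Given a path, send $\theta_{y_j}$ to the matrix unit in place $(j,j+1)$, and the other generators to $0$. The Serre relations hold, so this is a representation of $\N$. Since $y_{j+1}$ precedes $y_j$, its $(1,k+1)$ coefficient evaluates to $\sum_{l_1<\dots<l_k}t_{l_1,y_1}\cdots t_{l_k,y_k}$. The leading monomial is $t_{1,y_1}\cdots t_{k,y_k}$.
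\hfill\qed\medskip

\subsection{The character formula}

Let $\Psi$ be a highest weight and $T$ a finite regular subset of $Y$. Define nonnegative integers $p_k(x)$ and $p'_k(x)$, for $x\in T$ and $1\le k<N$, by
\begin{equation}\label{rec}
\begin{gathered}
p_k(x)-p'_k(x)=-\ord_x\Psi_k+\sum_{y\to x}p_k(y)+\sum_{x\to y}p_{k+1}(y),\\
\min(p_k(x),p'_k(x))=0.
\end{gathered}
\end{equation}
Here $y$ runs over $T$, and $p_N=0$. Since $T$ has no oriented cycle, these equations determine $p$ and $p'$ recursively.

Let $\wh T$ be the quiver obtained by attaching to each vertex $x=x_0$ of $T$ a tail of new vertices $x_{1-N}\to\dots\to x_{-1}\to x_0$. Define a type on $\wh T$ by
$$
D(\Psi,T)=\sum_{k,x}\Big(p_k(x)\,(x_{1-k},\dots,x_0,0,\dots,0)
+p'_k(x)\,(x_{-k},\dots,x_{-1},0,\dots,0)\Big).
$$

\begin{thm}\label{main}
Let $\zeta$ be a kernel and $T\subset Y$ a finite regular subset.

1) Let $b\in B_N(T)$ and $D=D(b)$. Then $L(\Psi_D)$ is the finite-dimensional module $L_b$, and $\dim L(\Psi_D)_v=m_b(D^v)$. We call these modules polynomial.

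2) Let $\Psi$ be any highest weight, and let $D=D(\Psi,T)$. There is a unique $b\in B_N(\wh T)$ such that $D(b)=D$. For every $v$ supported on $T$,
$$
\dim L(\Psi)_v=m_b(D^v).
$$
If the poles of $\Psi$ lie on regular orbits, these formulas give all the weight multiplicities of $L(\Psi)$.
\end{thm}

{\em Proof.} 1) By Lemma \ref{rels}, $L_b$ is a representation. The proof of Lemma \ref{top} shows that it is irreducible, with highest weight $\Psi_D$. The formula is (\ref{mult}).

2) Extend the germs of $\zeta$ from $T$ to $\wh T$ by (\ref{etale}), taking the new units equal to $1$. This is a local setting without oriented cycles. By Lemma \ref{semigroup}, $D=D(b)$ for some $b\in B_N(\wh T)$, and $b$ is unique by Lemma \ref{top}.

For $x\in T$, we have $D_k(x)=p_k(x)$ and $D_k(x_{-1})=p_{k+1}(x)+p'_k(x)$. Computing (\ref{order}) in $\wh T$, we find that the order of $\Psi_{D,k}$ at $x$ is
$$
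p'_k(x)-p_k(x)+\sum_{y\in T,\ y\to x}p_k(y)+\sum_{y\in T,\ x\to y}p_{k+1}(y).
$$
By (\ref{rec}), this is $\ord_x\Psi_k$. So on $T$, the two situations have the same germs of $\zeta$, and their highest weights have the same orders. By Prop.~\ref{hw}, 3) and Lemma \ref{top}, $\dim L(\Psi)_v$ and $m_b(D^v)$ are then the same rank.

The last statement follows from Prop.~\ref{hw}, 2), because every finite subset of a union of regular orbits is regular.
\hfill\qed\medskip

For $\zeta_\eta$ with $\eta$ very general, Prop.~\ref{generic} shows that the condition on the poles excludes only a countable subset of the curve. The remaining orbits are infinite and have vertices of valence $2g\ge4$, so the Kac-Moody algebras that occur are of indefinite type as soon as $T$ is large. For the Yangian kernel, the orbits have type $A_\infty$, and 1) is the rational form of the formula of Ginzburg and Vasserot (\cite{GV}).

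\subsection{The case of $\SL_2$}

Let $\rho$ be a representation of a quiver. We denote by $\Gr^v(\rho)$ the variety of its subrepresentations whose quotient has dimension vector $v$. Over a dense open set of representations of a given dimension vector, these varieties form a smooth projective family.

\begin{thm}\label{sl2}
Let $N=2$, and assume that the poles of $\Psi$ lie on regular orbits. Then $L(\Psi)$ is finite-dimensional iff
\begin{equation}\label{drinfeld}
\Psi(z)=\psi(z)\prod_x\zeta(z,x)^{p(x)},
\end{equation}
where $\psi$ is holomorphic and $p$ is a finite effective divisor supported on regular orbits.

In this case, there is a unique such expression in which $\psi$ has no zero on the support of $p$. For this $p$, $\dim L(\Psi)_v$ is the dimension of the space of monodromy invariants in $H^*(\Gr^v(\rho),\CC)$, where $\rho$ is a general representation of dimension vector $p$.
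\end{thm}

{\em Proof.} Let $T$ be a finite subset of the union of the regular orbits, and write $p_T,p'_T$ for the solution of (\ref{rec}). Then $D(\Psi,T)=(D_1,0)$, where $D_1$ equals $p_T$ on $T$ and $p'_T$ on the tails. As $p_Tp'_T=0$, the arrows of the tails are zero in any representation of dimension vector $D_1$. So these representations form the space $\Rep_{p_T}$ for $T$.

For $D=(D_1,0)$, the map $\pi_D$ is an isomorphism, so $b$ is the shifted constant sheaf. For $v$ supported on $T$, the fibres of $\pi_{D^v}$ are the $\Gr^v(\rho)$. By the decomposition theorem, the summands of $\pi_{D^v*}\CC$ with full support are the intersection complexes of the semisimple local systems $H^i(\Gr^v(\rho))$. Thm.~\ref{main} therefore gives
\begin{equation}\label{inv}
\dim L(\Psi)_v=\dim H^*(\Gr^v(\rho))^{\mathrm{inv}},
\qquad\rho\in\Rep_{p_T}\text{ general}.
\end{equation}
This is zero unless $v\le p_T$, and it equals $1$ for $v=p_T$. Hence $L(\Psi)$ is finite-dimensional iff the degree of $p_T$ is bounded independently of $T$.

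Condition (\ref{drinfeld}) says that $p(x)\ge-\ord_x\Psi+\sum_{y\to x}p(y)$ for all $x$. By induction along the arrows of $T$, it implies $p_T\le p$. So it implies that $L(\Psi)$ is finite-dimensional.

The same induction shows that $p_T$ increases with $T$. If its degree is bounded, then $p_T$ is equal to a fixed finite divisor $p$ for all large $T$. This divisor satisfies
$$
p(x)=\max\Big(0,-\ord_x\Psi+\sum_{y\to x}p(y)\Big)
$$
at every point of $Y$. This equation is equivalent to (\ref{drinfeld}) with $\psi$ holomorphic and nonzero on the support of $p$. Conversely, any finite solution $p$ supported on regular orbits equals $p_T$ for all $T$ containing its support. This proves uniqueness, and (\ref{inv}) gives the last statement.
\hfill\qed\medskip

\begin{remark}
If $p$ is reduced, each $\Gr^v(\rho)$ is a point or is empty. Then $\dim L(\Psi)$ is the number of subsets of the support of $p$ that are closed under following arrows. For $p=x$, we get a two-dimensional evaluation module. For $p=x+\sum_{x\to y}y$, if no arrow joins two of the $g$ points $y$, we get an irreducible module of dimension $2^g+1$. This is the higher genus analogue of the module of spin one.
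\end{remark}

\subsection{Tensor products}

Let $\cC$ be the direct sum of the categories of finite-dimensional $\cS_\nu$-modules, for $\nu$ supported on regular orbits. Its simple objects are the polynomial modules. For $V$ in $\cC$, set $\chi(V)=\sum_D\dim(1_DV)\,t^D$.

\begin{corollary}\label{tensor}
The category $\cC$ has a monoidal structure, exact in both variables, such that $\chi(V\otimes V')=\chi(V)\chi(V')$.
\end{corollary}

{\em Proof.} Let $R(\nu)$ be the quiver Hecke algebra of the support of $\nu$. By \cite{VV}, it is the equivariant convolution algebra for complete flags, and there are projective $R(\nu)$-modules $P_D$, of class $\theta_D$, that correspond to the complexes $\pi_{D*}\CC$. Thus $H^G_*(Z)$ is the endomorphism algebra of $\bigoplus_DP_D$, up to passing to the opposite algebra.

Consider the finite-dimensional $R(\nu)$-modules on which the polynomial generators are nilpotent. By Prop.~\ref{conv}, the functor $\Phi=\Hom(\bigoplus_DP_D,-)$ identifies $\cC$ with the Serre quotient of their category by the kernel of $\Phi$.

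By \cite{KL}, induction is an exact monoidal structure on these modules, and it corresponds to the product in the graded dual of $U\N$. The polynomial $\chi(\Phi M)$ is the image of the class of $M$ under the algebra morphism used in Lemma \ref{semigroup}. So $\chi\circ\Phi$ is multiplicative. The kernel of $\Phi$ is therefore a two-sided tensor ideal, and induction descends to $\cC$.
\hfill\qed

\end{document}
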